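\documentclass[12pt,reqno]{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmm}{Main Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cn}{{\C^n}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Commuting Toeplitz operators]{Commuting Toeplitz operators\\
on the Fock space of $\cn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ and $\psi$ be pluriharmonic functions on $\cn$ of growth $e^{o(|z|^2)}$.
We show that $T_\varphi$ and $T_\psi$ commute on the Fock space exactly when the
antiholomorphic parts of the symbols lie in the closed span of an explicit family of
exponential polynomials determined by the holomorphic parts. This settles the
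several-variable problem left open by Bauer, Choe, and Koo.
\end{abstract}

\maketitle

\section{Introduction}

For $z$ and $\zeta$ in $\cn$ put $z\cdot\zeta=z_1\zeta_1+\cdots+z_n\zeta_n$. This product is
bilinear, and we also use it on $\C^2$. Let $d\lambda$ be the measure on $\cn$ with density
$\pi^{-n}e^{-|z|^2}$. The entire functions in $L^2(\cn,d\lambda)$ form the Fock space $\F$,
and the Toeplitz operator with symbol $\varphi$ is
$$T_\varphi h(z)=\int_\cn\varphi(\zeta)h(\zeta)e^{z\cdot\overline\zeta}\,d\lambda(\zeta).$$

Let $\A$ be the space of entire functions that are $O(e^{\e|z|^2})$ for every $\e>0$. It is a
dense subspace of $\F$. The pluriharmonic functions with the same growth are the sums
$f(z)+g(\overline z)$ with $f,g\in\A$. The Toeplitz operator with this symbol maps $\A$ into
itself and acts there as $f(z)+g(\p)$. All operator identities below are understood on $\A$.

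We are interested in the following question: when do two such operators commute? On the
classical spaces, commutation occurs only for obvious reasons. This was proved for the Hardy
space in \cite{BH}, for bounded harmonic symbols on the Bergman space of the disk in \cite{AC},
and for bounded pluriharmonic symbols on the ball in \cite{Zh}. Bauer, Choe, and Koo \cite{BCK}
found that the Fock space carries many nontrivial commuting pairs. They reduced the question to
a fixed point equation for the Berezin transform, treated the case in which $n=1$ and the symbols
have exponential type, and left the several-variable case open. Their one-variable list was
recently corrected by Qin, Liu, and Huang \cite{QLH}, again for exponential type. For general
$n$, Qin \cite{Q} rewrote the fixed point equation as a differential equation of infinite order,
but its solutions were not determined.

We solve the problem for every $n$ and for the whole class $\A$. Write the two symbols as
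$$\varphi(z)=f_1(z)-g_2(\overline z),\qquad\psi(z)=f_2(z)+g_1(\overline z),$$
and put $F=(f_1,f_2)$ and $G=(g_1,g_2)$. For $b\in\cn$ let $\Delta_bf(z)=f(z+b)-f(z)$ and
$\p_bf=b\cdot\nabla f$. We call $b$ a period of $f$ if $\Delta_bf=0$. The following
$\C^2$-valued exponential polynomials in $u\in\cn$ will be called \emph{elementary} for $F$.

\smallskip
\noindent\textbf{Type I.} Let $v,w$ be a basis of $\C^2$, and put $f=v\cdot F$ and $h=w\cdot F$.
Let $1\le m\le n+1$, and suppose that $b_0,\ldots,b_{m-1}\in\cn$ satisfy the first $m$ of
the equations
\begin{equation}\label{chain}
\Delta_{b_0}f=0,\quad\Delta_{b_0}h+\p_{b_1}f=0,\quad
\p_{b_k}h+\p_{b_{k+1}}f=0\quad(k=1,2,\ldots).
\end{equation}
The associated function is the coefficient of $t^{m-1}$ in
$$(v+tw)\exp\big[(b_0+tb_1+\cdots+t^{m-1}b_{m-1})\cdot u\big].$$

\noindent\textbf{Type II.} Let $\Delta_bF=0$, let $0\le c\le n-2$, and suppose that
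$\xi_0,\ldots,\xi_{c+1}\in\cn$ satisfy $\p_{\xi_j}f_1+\p_{\xi_{j+1}}f_2=0$ for $0\le j\le c$.
Let $q_0,\ldots,q_c$ be polynomials such that, for each $t\in\C$, the sum $\sum_jt^jq_j(u)$ is a
polynomial in the linear forms $\delta\cdot u$ with $\p_\delta(f_1+tf_2)=0$. The associated
function is
$$e^{b\cdot u}\sum_{j=0}^cq_j(u)\,(\xi_j\cdot u,\ \xi_{j+1}\cdot u).$$

Once the periods of the functions $v\cdot F$ are known, finding the elementary functions is
a matter of linear algebra.

\begin{thmm}
Let $f_1,f_2,g_1,g_2\in\A$. Then $T_\varphi T_\psi=T_\psi T_\varphi$ if and only if $G$ is a
limit in $\F\oplus\F$ of finite linear combinations of elementary functions for $F$.
\end{thmm}

When $n=1$, only Type I with $m\le2$ occurs, and the two examples in \cite{QLH} correspond to
$m=1$ and $m=2$. The theorem is new in this case too, since the symbols need not have
exponential type.

In particular, if no combination $v\cdot F$ with $v\ne0$ has a nonzero period, then commutation
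forces $g_1$ and $g_2$ to have degree at most one. We also show, for symbols of exponential
type, that a bounded commutator is a finite linear combination of Weyl unitaries, so that
a compact commutator is zero.

For fixed $F$, commutation amounts to a system of convolution equations for $G$. In several
variables the exponential polynomial solutions of such a system need not be dense among all
solutions \cite{G}. So the proof has two parts. We first find these solutions by using the
theory of matrix pencils, and we then prove their density by computing the trace of a
suitable operator.

\section{Proof of Main Result}

Let $\B$ be the algebra of entire functions that are $O(e^{C|x|^2})$ for some $C$. An entire
function $g=\sum g_\nu u^\nu$ lies in $\B$ if and only if $\sqrt{\nu!}\,g_\nu=O(R^{|\nu|})$ for
some $R>0$, and in $\A$ if and only if this holds for every $R>0$. Thus $\A$ is a Fr\'echet
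space under the norms
$$\|g\|_s^2=\sum_\nu\nu!\,s^{-|\nu|}|g_\nu|^2,\qquad s>0,$$
where $s=1$ gives the norm of $\F$. The pairing $(\phi,g)=\sum\nu!\,\phi_\nu g_\nu$ identifies
$\B$ with the dual of $\A$, and likewise $\B^2$ with the dual of $\A^2$. Since
$(\mu+\nu)!\le2^{|\mu+\nu|}\mu!\,\nu!$, we have
\begin{equation}\label{der}
\|\p^\mu g\|_s\le\sqrt{\mu!}\,s^{|\mu|/2}\|g\|_{s/2}.
\end{equation}
So $\phi(\p)$ is continuous on $\A$ for $\phi\in\B$, and $\A$ is a $\B$-module. With
$e_u(x)=e^{x\cdot u}$,
$$\phi(\p)g(u)=(\phi,g(u+\cdot))=(e_u\phi,g).$$
We say that $\phi$ \emph{kills} $g$ if $\phi(\p)g=0$. A linear change of the variable $x$,
together with the dual change of $u$, preserves all of this structure.

Fix $F\in\A^2$ and define
$$\Psi_z(x)=F(z+x)-F(z),\qquad I=\sum_{z\in\cn}\B\,\Psi_z,\qquad M=\{\phi(\p)F:\phi\in\B\},$$
where $I$ consists of finite sums. For $H\in M$ we write $H^0=H-H(0)$. Note that each
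$\Psi_z$ is of this form. Let $\D$ be the ideal of $\B$ generated by the determinants
$\det(H^0,K^0)$ with $H,K\in M$.

Our starting point is a polarized form of the fixed point equation in \cite{BCK}.

\begin{lem}\label{comm}
The operators $T_\varphi$ and $T_\psi$ commute if and only if $\Psi_z(\p)\cdot G=0$ for every
$z\in\cn$. In this case $\D$ kills $g_1$ and $g_2$.
\end{lem}

\begin{proof}
We have $[T_\psi,T_\varphi]=[g_1(\p),f_1]+[g_2(\p),f_2]$. By the Leibniz rule this operator sends
$e_u$ to $X(\cdot,u)e_u$, where
\begin{equation}\label{X}
X(z,u)=\sum_{\nu\ne0}\frac{\p^\nu F(z)\cdot\p^\nu G(u)}{\nu!}=\Psi_z(\p)\cdot G(u).
\end{equation}
The functions $e_u$ span a dense subspace of $\A$, so the first assertion follows.

We can also write $X(z,u)=[G(u+\p_z)-G(u)]\cdot F(z)$. Hence the identity $X=0$ persists when
$F$ is replaced by any $H\in M$. At $z=0$ it reads $H^0(\p)\cdot G=0$. Cramer's rule now gives
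the second assertion.
\end{proof}

Next we compare the functions $\Psi_z$ with affine maps.

\begin{lem}\label{lin}
Let $\Pi$ be an affine subspace of $\cn$ such that $\Delta_x\Delta_yF=0$ for all $x,y\in\Pi$.
Fix $b\in\Pi$, and let $L_1,\ldots,L_r$ be a basis for the span of the affine maps
$$\Lambda_z(x)=\Delta_bF(z)+\p_{x-b}F(z),\qquad z\in\cn.$$
Then $I\subset\sum\B L_i$. Moreover, there is a function $\theta\in\B$ such that $\theta=1$ on
$\Pi$ and $\theta L_i\in I$ for every $i$.
\end{lem}

\begin{proof}
Write $\Lambda_z=\sum\alpha_i(z)L_i$. The functions $\alpha_i$ are linearly independent, and they
are linear combinations of the components of $\Delta_bF$ and of the first derivatives of $F$.
Put $\delta=x-b$. Since $\Delta_b^2F=0$,
\begin{align*}
\Psi_z(x)&=\int_0^1\frac d{ds}\big[(1-s)F(z+s\delta)+sF(z+b+s\delta)\big]\,ds\\
&=\int_0^1\big[(1-s)\Lambda_{z+s\delta}(x)+s\Lambda_{z+b+s\delta}(x)\big]\,ds
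=\sum_i\Theta_i(z,x)L_i(x),
\end{align*}
where
$$\Theta_i(z,x)=\int_0^1\big[(1-s)\alpha_i(z+s\delta)+s\alpha_i(z+b+s\delta)\big]\,ds.$$
This proves the inclusion.

Now let $x\in\Pi$. Differentiating the hypothesis along $\Pi$ shows that $\p_\delta\Delta_b$ and
$\p_\delta^2$, like $\Delta_b^2$, annihilate $F$ and therefore each $\alpha_i$. With
$N=\Delta_b+\p_\delta$ we get $N^2\alpha_i=0$ and $\Theta_i(\cdot,x)=(1+N/2)\alpha_i$. These
functions are linearly independent, and they are affine in $x\in\Pi$. So the restrictions to $\Pi$
of the minors $\det(\Theta_i(z_j,x))$, taken over all $z_1,\ldots,z_r$, are polynomials with no
common zero. By the Nullstellensatz, some combination $\theta$ of the minors with polynomial
coefficients equals $1$ on $\Pi$. Each minor multiplies every $L_i$ into $I$ by Cramer's rule.
\end{proof}

We will also use Lemma~\ref{lin} for a scalar function $f$, by applying it to $(f,0)$.

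\begin{lem}\label{suff}
Let $v,w$ be a basis of $\C^2$ and let $x(t)=\sum b_kt^k$ be holomorphic near $0$. The first $m$
equations in \eqref{chain} hold if and only if
\begin{equation}\label{jet}
(v+tw)\cdot\Psi_z(x(t))=O(t^m),\qquad z\in\cn.
\end{equation}
Every elementary function $E$ satisfies $\Psi_z(\p)\cdot E=0$ for all $z$.
\end{lem}

\begin{proof}
For $m\le2$ the equivalence follows by differentiation. The first two equations imply
$\Delta_{b_0}^2F=0$. So for larger $m$, Lemma~\ref{lin} with $\Pi=\{b_0\}$ allows us to replace
$\Psi_z$ by $\Lambda_z$ in \eqref{jet}. The Taylor coefficients of $(v+tw)\cdot\Lambda_z(x(t))$ are
precisely the left sides in \eqref{chain}.

If $E$ is of Type I and $\gamma\in\B^2$, then
\begin{equation}\label{pair}
(\gamma,E)=\text{the coefficient of $t^{m-1}$ in }(v+tw)\cdot\gamma(x(t)).
\end{equation}
This vanishes for $\gamma=e_u\Psi_z$, as required.

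Let $E=e_bp$ be of Type II. Since $\Psi_z(x+b)=\Psi_z(x)$, we may assume $b=0$. By Lemma~\ref{lin}
with $\Pi=\{0\}$, it is enough to check that
\begin{equation}\label{first}
\nabla f_1(z)\cdot\nabla p_1(u)+\nabla f_2(z)\cdot\nabla p_2(u)=0.
\end{equation}
Put $q_{-1}=q_{c+1}=0$. The condition imposed on the $q_j$ is equivalent to
\begin{equation}\label{q}
\nabla f_1(z)\cdot\nabla q_j(u)+\nabla f_2(z)\cdot\nabla q_{j-1}(u)=0,\qquad0\le j\le c+1.
\end{equation}
The left side of \eqref{first} equals
$$\sum_{j=0}^cq_j\,(\p_{\xi_j}f_1+\p_{\xi_{j+1}}f_2)
+\sum_{j=0}^{c+1}(\xi_j\cdot u)(\nabla f_1\cdot\nabla q_j+\nabla f_2\cdot\nabla q_{j-1}),$$
and both sums vanish.
\end{proof}

Let $\OO_b$ be the ring of holomorphic germs at $b$, and put $I_b=\sum_z\OO_b\Psi_z$. The next
lemma is the local form of the main result.

\begin{lem}\label{local}
If $\gamma\in\B^2$ and $(\gamma,E)=0$ for every elementary function $E$, then $\gamma\in I_b$ for
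every $b\in\cn$.
\end{lem}

\begin{proof}
If the values of $\Delta_bF$ span $\C^2$, then $I_b=\OO_b^2$. Otherwise we can choose a basis
$v,w$ such that $f=v\cdot F$ has period $b$. Put $h=w\cdot F$, and let $w^*$ be the vector with
$v\cdot w^*=0$ and $w\cdot w^*=1$.

Suppose first that $\Delta_b^2h\ne0$. Since
$\Psi_{z+b}(x)-\Psi_z(x)=\Delta_x\Delta_bh(z)\,w^*$, we have $w^*\in I_b$. So we need only
show that $v\cdot\gamma$ lies in the ideal of $\OO_b$ generated by the functions $v\cdot\Psi_z$.
By Lemma~\ref{lin}, this ideal consists of the germs that vanish on
$b+\{\delta:\p_\delta f=0\}$. Each point of this set is a period of $f$, and so $v\cdot\gamma$
vanishes there by \eqref{pair} with $m=1$.

From now on assume that $\Delta_b^2F=0$. Then $I_b=\sum\OO_bL_i$ by Lemma~\ref{lin} with
$\Pi=\{b\}$.

\smallskip
\emph{Step 1.} We claim that for an arbitrary basis $v,w$ the germ of
$\Gamma(t,x)=(v+tw)\cdot\gamma(x)$ at $(0,b)$ lies in the ideal $\mathcal J$ generated by the
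functions $(v+tw)\cdot L_i(x)$.

These generators form a column $A(t)(x-b)+a(t)$, where the entries of $A$ and $a$ have degree at
most one. Let $s\le n$ be the generic rank of $A$. After bringing $A$ to Smith normal form over
$\C\{t\}$, we obtain coordinates $(t,y)$ centered at $(0,b)$ and generators
$$t^{k_i}y_i+a_i(t)\quad(i\le s),\qquad a_i(t)\quad(i>s).$$
The $s\times s$ minors of $A$ have degree at most $s$, so $\sum k_i\le s$. In the same way, the
minors of size $s+1$ of the augmented matrix $(A,a)$ show that the functions $a_i$ with $i>s$
either are all zero or include one of order at most $s+1$. If $i\le s$ and $a_i$ has order greater
than $k_i$, we absorb $t^{-k_i}a_i$ into $y_i$. If its order is at most $k_i$, then the generator
is a unit times a power $t^k$ with $k\le k_i$. After renaming the exponents we conclude that
$$\mathcal J=(t^{k_0},\,t^{k_1}y_1,\ldots,t^{k_n}y_n),\qquad k_i\in\{0,\ldots,n+1,\infty\},$$
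with the convention $t^\infty=0$.

Write $\Gamma=\sum\Gamma_\nu(t)y^\nu$. Fix $\nu$, and let $m$ be the least of $k_0$ and the $k_i$
with $\nu_i>0$. We must show that $t^m$ divides $\Gamma_\nu$. Take a small $y$ such that $y_i=0$
whenever $\nu_i=0$. The generators of $\mathcal J$ are $O(t^m)$ on the curve $t\mapsto(t,y)$,
so this curve satisfies \eqref{jet}. If $m\le n+1$, then Lemma~\ref{suff} and \eqref{pair}, used for
each of the lengths $1,\ldots,m$, give $\Gamma=O(t^m)$ on the curve. If $m=\infty$, then at each
point $(t,x)$ of the curve $x$ is a period of $(v+tw)\cdot F$, and so $\Gamma(t,x)=0$. Letting $y$
vary proves the claim.

\smallskip
\emph{Step 2.} Suppose that $\Delta_bF\ne0$, and return to the basis with $\Delta_bf=0$. Choose $i$
with $w\cdot L_i(b)\ne0$ and put $\tau=-(v\cdot L_i)/(w\cdot L_i)$. Then $\tau(b)=0$, so we may
substitute $t=\tau(x)$ in Step 1. This gives $\eta\in I_b$ with $(v+\tau w)\cdot(\gamma-\eta)=0$.
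Hence $\gamma-\eta\in\OO_bL_i$, and $\gamma\in I_b$.

\smallskip
\emph{Step 3.} Suppose that $\Delta_bF=0$. Multiplication by $e_b$ preserves elementary functions,
so we may translate $\gamma$ and assume $b=0$. The maps $L_i$ are now linear. By Krull's
intersection theorem it suffices to show that each homogeneous part of $\gamma$ lies in
$\sum\C[x]L_i$. By duality, this means that $(\gamma,p)=0$ for each homogeneous polynomial solution
$p$ of the system $L_i(\p)\cdot p=0$, which is the system \eqref{first}. Let $d$ be the degree of $p$.

Put the pencil with rows $(1,t)\cdot L_i$ into Kronecker normal form \cite[Chapter XII]{Ga}. This
splits the variables and the $L_i$ into groups. The first group collects the regular blocks and the
blocks with more columns than rows. It consists of variables $x'$ and maps $L_1(x'),\ldots,L_s(x')$
such that the forms $v\cdot L_1,\ldots,v\cdot L_s$ are independent for all but finitely many
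$[v]\in\mathbb P^1$. Each remaining group consists of variables $y_0,\ldots,y_{c+1}$, where
$-1\le c\le n-2$, and the maps
\begin{equation}\label{block}
(0,y_0),\qquad(y_j,-y_{j+1})\quad(0\le j\le c),\qquad(y_{c+1},0).
\end{equation}

Consider one of the latter groups. Let $\xi_j$ be the coordinate vector of $y_j$, and let
$u_j=\xi_j\cdot u$ be the dual variable. Then $\p_{\xi_j}f_1+\p_{\xi_{j+1}}f_2=0$ for $0\le j\le c$.
The equations coming from \eqref{block} say that
$$\frac{\p p}{\p u_j}=(q_j,q_{j-1}),\qquad0\le j\le c+1,$$
for some polynomials $q_j$ with $q_{-1}=q_{c+1}=0$. The derivatives of $p$ also solve \eqref{first},
so \eqref{q} holds. In other words, the gradient of $\sum t^jq_j$ is a common zero of all the
forms $(1,t)\cdot L_i$. For each $t$, the forms coming from a group \eqref{block} vanish together only
when all the variables of that group vanish. So the $q_j$ depend only on the variables $u'$ dual
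to $x'$. Now subtract from $p$ the Type II function $\sum q_j\,(u_j,u_{j+1})$, and do this for each
group. We are reduced to the case where $p$ depends only on $u'$.

Let $P_k$ be the space of forms of degree $k$ in $x'$, and let $\gamma'\in P_d^2$ be the part of
$\gamma$ that has degree $d$ and involves only $x'$. Then $(\gamma,p)=(\gamma',p)$. On $\mathbb P^1$,
with homogeneous coordinate $v$, consider the sheaf map
$$\sigma:P_{d-1}^s\otimes\OO\to P_d\otimes\OO(1),\qquad\sigma(a)=\sum_{i\le s}a_i\,(v\cdot L_i).$$
By Step 1, $v\cdot\gamma'$ is a global section of the image of $\sigma$. The Koszul relations among
the forms $v\cdot L_i$ define a map from a sum of copies of $\OO(-1)$ to $\ker\sigma$. This map is onto
wherever the forms are independent, so its cokernel has finite support. Since $H^1(\OO(-1))=0$ and
$H^2$ vanishes for coherent sheaves on $\mathbb P^1$, we get $H^1(\ker\sigma)=0$. Therefore
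$v\cdot\gamma'=\sigma(a)$ for a global section $a$, which must be constant in $v$. Thus
$\gamma'=\sum a_iL_i$ and $(\gamma',p)=0$.
\end{proof}

To pass from germs to entire functions we need division by polynomials with control of growth.
Results of this kind are well known; see \cite{DM}.

\begin{lem}\label{div}
Let $L_1,\ldots,L_r\in\C[x]^2$. If $\gamma\in\B^2$ lies in $\sum\OO_bL_i$ for every $b$, then
$\gamma\in\sum\B L_i$.
\end{lem}

\begin{proof}
We may assume that the $L_i$ form a monic Gr\"obner basis for the graded lexicographic order, with
ties broken by position. Give the monomial $x^\nu$ in position $k$ the weight
$c_kR_1^{\nu_1}\cdots R_n^{\nu_n}$. The numbers $c_k,R_j\ge1$ can be chosen so that, in the weighted
$\ell^1$ norm, the lower terms of each $L_i$ have at most half the norm of its leading term. Divide
a monomial $\mathbf m$ of degree $d$ by the $L_i$:
$$\mathbf m=\sum a_i(\mathbf m)L_i+\rho(\mathbf m).$$
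By induction on the order, the quotients and the remainder have degree at most $d$ and norm at
most $2\|\mathbf m\|$. So they are bounded by $C^{d+1}(1+|x|)^d$. It follows that $a_i$ and $\rho$
extend to continuous linear maps on pairs of entire functions, and that $a_i(\B^2)\subset\B$. The
map $\rho$ vanishes on $\sum\C[x]L_i$, and hence on $\sum\OO(\cn)L_i$. The latter module contains
$\gamma$ by Cartan's Theorem B.
\end{proof}

The next lemma produces exponential solutions of convolution equations. The determinant in its proof
is a classical tool for expanding mean-periodic functions \cite{De,BT}. We combine it with Lidskii's
trace theorem \cite{S}, so that no lower bounds on the functions $\Phi_j$ are needed.

\begin{lem}\label{trace}
Let $\Phi_1,\ldots,\Phi_m\in\B(\C^m)$ have Jacobian determinant $J$. Suppose that each $\Phi_j$ kills
$g\in\A(\C^m)$ and that $(J,g)\ne0$. Then there exist $c\in\C^m$ and $\phi\in\B(\C^m)$ such that
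$(\phi,g)\ne0$ and $(x_i-c_i)\phi\in\sum\B\Phi_j$ for every $i$.
\end{lem}

\begin{proof}
Define $B\in\B(\C^{2m})$ by
$$B(x,y)=\det\left(\int_0^1(\p_i\Phi_j)(y+s(x-y))\,ds\right)=\sum_\nu B_\nu(x)y^\nu.$$
Then $B(x,x)=J(x)$. By Cramer's rule, $(x_i-y_i)B$ lies in the ideal of $\B(\C^{2m})$ generated by the
differences $\Phi_j(x)-\Phi_j(y)$. Consider the operator
$$Kh(u)=B(\p_u,\p_{u'})\big[g(u)h(u')\big]_{u'=0}=\sum_\nu\p^\nu h(0)\,B_\nu(\p)g(u).$$
By \eqref{der}, there is an $R$ such that, whenever $R\sqrt s<1$,
$$\|B_\nu(\p)g\|_s\le C_s\frac{R^{|\nu|}}{\sqrt{\nu!}},\qquad
|\p^\nu h(0)|\le\sqrt{\nu!}\,s^{|\nu|/2}\|h\|_s.$$
Fix such an $s$. The series defines a trace class operator on the Hilbert space with norm
$\|\cdot\|_s$, and its range lies in the space $\mathcal S$ of functions in $\A$ killed by all the
$\Phi_j$. Its trace is
$$\sum_\nu\p^\nu B_\nu(\p)g(0)=(J,g)\ne0.$$
By Lidskii's theorem the trace is the sum of the eigenvalues, so $K$ has an eigenvalue $\kappa\ne0$.

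If $h\in\mathcal S$, then $(x_i-y_i)B$ kills $g(u)h(u')$, which means that $\p_iKh=K\p_ih$. So the
eigenspace for $\kappa$ is a finite-dimensional subspace of $\mathcal S$ that is invariant under
differentiation. It therefore contains some $e_c$, and $\Phi_j(c)=0$ for all $j$. The function
$\phi=B(\cdot,c)$ has the required properties, because $(\phi,g)=Ke_c(0)=\kappa$.
\end{proof}

For an affine subspace $\Pi$ of $\cn$, let $\A_\Pi$ consist of the functions in $\A$ killed by all affine
functions that vanish on $\Pi$. The action of $\phi\in\B$ on $\A_\Pi$ depends only on the restriction of
$\phi$ to $\Pi$. We call a nonzero $\B$-submodule $Y$ of $\A_\Pi$ \emph{pure over} $\Pi$ if
$Y\cap\A_{\Pi'}=0$ for every proper affine subspace $\Pi'$ of $\Pi$. Nonzero submodules of a pure
module are pure. A function is $\Pi$-\emph{periodic} if each point of $\Pi$ is a period of it.

\begin{lem}\label{pure}
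Let $Y$ be pure over $\Pi=b+V$, where $V$ is a linear subspace.
\begin{enumerate}
\item[(a)] Let $W$ be a proper subspace of $V$, and let $\delta_1,\ldots,\delta_m$ be a basis for a
complement of $W$ in $V$. If $\Phi_1,\ldots,\Phi_m\in\B$ kill $Y$, and $\p_\delta\Phi_j=0$ on $\Pi$ for
all $\delta\in W$, then $\det(\p_{\delta_i}\Phi_j)$ kills $Y$.
\item[(b)] Let $k\in\A$. If the functions $k(z+\cdot)-k(z)$, $z\in\cn$, all kill one nonzero element
of $Y$, then $k$ is $\Pi$-periodic.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Extend $\delta_1,\ldots,\delta_m$ to a basis of $\cn$ that contains a basis of $W$, and use the
corresponding coordinates. Without changing the $\Phi_j$ on $\Pi$, we may assume that they depend
only on $x_1,\ldots,x_m$. Suppose that their Jacobian $J$ does not kill $Y$. Since $Y$ is translation
invariant, $(J,g)\ne0$ for some $g\in Y$. Apply Lemma~\ref{trace} to $g(u_1,\ldots,u_m,0)$. Then
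$\phi(\p)g$ is a nonzero element of $Y$ killed by $x_1-c_1$, which contradicts purity.

(b) Passing to a submodule, we may assume that these functions kill $Y$. Differentiation in $z$ shows
that $(\p_\delta k)(z+\cdot)$ acts on $Y$ as the scalar $\p_\delta k(z)$. Put
$W=\{\delta\in V:\p_\delta k=0\}$. If $W\ne V$, there are points $z_j$ with
$\det(\p_{\delta_i}k(z_j))\ne0$. By (a), applied to $\Phi_j=k(z_j+\cdot)-k(z_j)$, this nonzero constant
kills $Y$, which is absurd. So $W=V$. Then $k(z+x)-k(z)$ is constant in $x\in\Pi$, and the constant is
zero because it kills $Y$.
\end{proof}

We now come to the main step in the proof of density.

\begin{lem}\label{key}
Suppose that $Y$ is pure over $\Pi=b+V$ and that $\D$ kills $Y$. Then either $v\cdot F$ is
$\Pi$-periodic for some $v\ne0$, or $\Delta_x\Delta_yF=0$ for all $x,y\in\Pi$.
\end{lem}

\begin{proof}
Assume that the first alternative fails. By Lemma~\ref{pure}(b), if $w\ne0$, then no nonzero element
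of $Y$ is killed by all the functions $\det(w,\Psi_z)$. This has two consequences.
\begin{enumerate}
\item[(i)] If $H\in M$ takes its values in a line $\C w$, then $H$ is $\Pi$-periodic.
\item[(ii)] Let $H\in M$, and let $\ell$ be a nonzero linear form on $\C^2$. If $\ell(H^0)$ kills
$g\in Y$, then both components of $H^0$ kill $g$.
\end{enumerate}
For (i), write $H=kw$. The products $[k(z'+\cdot)-k(z')]\det(w,\Psi_z)$ lie in $\D$. So their first
factors kill $Y$, and Lemma~\ref{pure}(b) applies. For (ii), write $H^0=\eta w+\ell(H^0)w'$, where
$w\ne0$, $\ell(w)=0$, and $\ell(w')=1$. Then $\eta\det(w,\Psi_z)$ kills $g$ for every $z$, and so
$\eta$ kills $g$.

\smallskip
\emph{Step 1.} Let $M_1$ consist of those $H\in M$ for which $\p_\delta H(0)=0$ for all $\delta\in V$.
We claim that there is a nonzero form $\chi$ of positive degree on $\C^2$ such that $\chi(H^0)$ kills
$Y$ for every $H\in M_1$.

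Let $W$ be the space of $\delta\in V$ for which $\p_\delta F$ is $\Pi$-periodic. Then
\begin{equation}\label{W}
(\p_\delta K)^0=0\text{ on }\Pi,\qquad K\in M,\ \delta\in W.
\end{equation}
Also, $\p_\delta(H^0)=(\p_\delta H)^0$ for $H\in M_1$ and $\delta\in V$. If $W=V$, it follows that $H^0$
is constant on $\Pi$. Some nonzero $\ell$ vanishes on this constant, so by (ii) any linear $\chi$ will do.

Suppose that $W\ne V$. Choose $\delta_1,\ldots,\delta_m$ as in Lemma~\ref{pure}(a), and let
$\pi_1,\ldots,\pi_m$ be the dual linear forms on $V$ that vanish on $W$. Choose finitely many points $z_j$
such that the differentials $dF(z_j)$ span the same space as all the $dF(z)$. By (i), for each $w\ne0$ the
common kernel in $V$ of the forms $\delta\mapsto\det(w,\p_\delta F(z_j))$ lies in $W$. So each $\pi_k$ is
a linear combination of these forms. Cramer's rule gives polynomials $c_{kj}$ and a nonzero form
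$\chi_0$ of positive degree such that
$$\sum_jc_{kj}(w)\det(w,\p_\delta F(z_j))=\chi_0(w)\pi_k(\delta),\qquad w\in\C^2,\ \delta\in V.$$
For $H\in M_1$ put
$$\Phi_k=\sum_jc_{kj}(H^0)\det(H^0,\Psi_{z_j})\in\D.$$
Since $\p_\delta\Psi_{z_j}=\p_\delta F(z_j)+(\p_\delta F(z_j+\cdot))^0$, the product rule gives
$$\p_\delta\Phi_k\equiv\chi_0(H^0)\pi_k(\delta)\pmod\D,\qquad\delta\in V.$$
If $\delta\in W$, each omitted term vanishes on $\Pi$ by \eqref{W}, and so $\p_\delta\Phi_k=0$ on $\Pi$.
Lemma~\ref{pure}(a) now proves the claim with $\chi=\chi_0^m$.

\smallskip
\emph{Step 2.} Factor $\chi$ into $d$ linear forms. By (ii) we may replace the factors, one at a time,
by the first coordinate. Thus $(H_1^0)^d$ kills $Y$ for every $H=(H_1,H_2)\in M_1$. By polarization, so
does every product of $d$ such first components. A longest product (possibly empty) that does not kill
$Y$ therefore produces a nonzero element killed by all the $H^0_1$. By (ii), the module
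$$Z=\{g\in Y:\text{both components of $H^0$ kill $g$ for all $H\in M_1$}\}$$
is nonzero.

\smallskip
\emph{Step 3.} The space $M_1$ has finite codimension in $M$. So there are finitely many $K_l\in M$ and
scalar functions $\beta_l$ such that $F(z+\cdot)-\sum\beta_l(z)K_l\in M_1$. On $Z$ we then have
$$\Psi_z(\p)=\sum_l\beta_l(z)\rho_l,\qquad\rho_l=K_l^0(\p)|_Z,$$
where both sides are pairs of operators. Let $\mathcal R$ be the unital algebra generated by the
components of the $\rho_l$. It is commutative and finitely generated.

Let $\omega$ be a character of $\mathcal R$. The functionals $T\mapsto Tg(0)$, with $g\in Z$, form a
linear space that separates the points of $\mathcal R$. So one of them agrees with $\omega$ on the
components of all the $\rho_l$. For the corresponding $g$ we get
$$\sum_l\beta_l(z)\omega(\rho_l)=\Psi_z(\p)g(0)=g(\p)F(z)-g(0)F(z).$$
This function of $z$ belongs to $M$. Its values lie in a line, because $\det(\rho_l,\rho_{l'})=0$. So it
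is $\Pi$-periodic by (i).

It follows that for $y\in\Pi$ and $z\in\cn$ the components of $(\Psi_{z+y}-\Psi_z)(\p)|_Z$ are annihilated
by every character of $\mathcal R$. By the Nullstellensatz they lie in the nilradical. The nilradical is
a nilpotent ideal, so it annihilates some nonzero element of $Z$. Since
$$\Psi_{z+y}-\Psi_z=\Delta_yF(z+\cdot)-\Delta_yF(z),$$
Lemma~\ref{pure}(b) shows that $\Delta_yF$ is $\Pi$-periodic.
\end{proof}

We are ready for the main result, which we prove in a slightly stronger form.

\begin{thm}\label{main}
For $F,G\in\A^2$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $T_\varphi T_\psi=T_\psi T_\varphi$.
\item[(b)] $G$ lies in the closed span in $\A^2$ of the elementary functions for $F$.
\item[(c)] $G$ lies in their closed span in $\F\oplus\F$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (c). The number $\Psi_z(\p)\cdot G(u)=(e_u\Psi_z,G)$ depends continuously on
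$G\in\F\oplus\F$, so (c) implies (a) by Lemmas~\ref{comm} and~\ref{suff}.

Assume (a), and let $\gamma\in\B^2$ annihilate every elementary function. By the Hahn--Banach theorem it
suffices to show that $g=\gamma(\p)\cdot G$ is zero, since $g(0)=(\gamma,G)$. Suppose that $g\ne0$. Choose
an affine subspace $\Pi$ of least dimension such that
$$Y=\{\phi(\p)g:\phi\in\B\}\cap\A_\Pi\ne0.$$
Then $Y$ is pure over $\Pi$. By Lemma~\ref{comm}, $Y$ is killed by $\D$ and by every $\theta\in\B$ such that
$\theta\gamma\in I$.

We first show that $\Delta_x\Delta_yF=0$ for all $x,y\in\Pi$. By Lemma~\ref{key} we may assume that
$f=v\cdot F$ is $\Pi$-periodic for some basis $v,w$. Define $h$ and $w^*$ as in the proof of
Lemma~\ref{local}. By that lemma, $v\cdot\gamma$ lies locally in the ideal generated by the functions
$v\cdot\Psi_z$. Lemmas~\ref{lin} and~\ref{div}, applied to $f$, then give $\theta\in\B$ with $\theta=1$ on
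$\Pi$ and $\theta\gamma\in I+\B w^*$. For $y\in\Pi$ and $z\in\cn$ put
$\kappa=\Delta_yh(z+\cdot)-\Delta_yh(z)$. Then $\kappa w^*=\Psi_{z+y}-\Psi_z\in I$, so
$\kappa\theta\gamma\in I$, and hence $\kappa$ kills $Y$. By Lemma~\ref{pure}(b), $\Delta_yh$ is
$\Pi$-periodic, as required.

We can now apply Lemma~\ref{lin} to $F$ and $\Pi$. By Lemmas~\ref{local} and~\ref{div} we have
$\gamma\in\sum\B L_i$. So $\theta\gamma\in I$ for some $\theta\in\B$ with $\theta=1$ on $\Pi$. This function
kills $Y$ and also acts on $Y$ as the identity. Hence $Y=0$, a contradiction.
\end{proof}

Under mild assumptions on $F$ the list of elementary functions becomes much shorter.

\begin{cor}
Suppose that $v\cdot F$ has no nonzero period for any $v\ne0$. Then $T_\varphi$ and $T_\psi$ commute if and
only if $G(u)=G(0)+(\xi\cdot u,\eta\cdot u)$ for some $\xi,\eta\in\cn$ with $\p_\xi f_1+\p_\eta f_2=0$.
\end{cor}

\begin{proof}
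Sufficiency follows from \eqref{X}. For necessity, \eqref{chain} gives $b_0=b_1=\cdots=0$ in succession.
In Type II we must have $b=0$, and the $q_j$ are constant. So all elementary functions lie in the
finite-dimensional space described in the statement.
\end{proof}

\begin{cor}
Suppose that $n=1$, or that the $2n$ functions $\p f_j/\p z_i$ are linearly independent. Then
$T_\varphi$ and $T_\psi$ commute if and only if $G$ lies in the closed span of the functions
$$ve^{b\cdot u}\qquad\text{and}\qquad\big(w+(\beta\cdot u)v\big)e^{b\cdot u},$$
where $v,w$ is a basis of $\C^2$, $\Delta_b(v\cdot F)=0$, and in the second case also
$\Delta_b(w\cdot F)+\p_\beta(v\cdot F)=0$.
\end{cor}

\begin{proof}
These are the functions of Type I with $m\le2$, and there are no others when $n=1$. If the derivatives
are independent, then all the $\xi_j$ vanish in Type II, while $m\ge3$ forces $b_1=\cdots=b_{m-1}=0$ in
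Type I. In both cases the associated function is zero.
\end{proof}

\section{Further Remarks}

Two examples with $n=2$ show what is new in several variables. If $U\in\A$ and $b$ is a period of $U$
(possibly zero), then Type II gives the commuting pair with symbols
$$\varphi=\frac{\p U}{\p z_2}-\overline z_2e^{b\cdot\overline z},\qquad
\psi=-\frac{\p U}{\p z_1}+\overline z_1e^{b\cdot\overline z}.$$
Type I with $m=3$, $b_0=b_2=(0,2\pi i)$, and $b_1=(2\pi i,0)$ gives the pair
$$\varphi=z_1e^{z_2}-\overline z_1e^{2\pi i\overline z_2},\qquad
\psi=-\big(z_2+\tfrac12z_1^2\big)e^{z_2}+\big(\overline z_2+\pi i\overline z_1^2\big)e^{2\pi i\overline z_2}.$$

One may also ask when the commutator is bounded or compact. It is a difference of two operators of the
form $[T_{\overline g},T_f]=H_{\overline f}^*H_{\overline g}$, and single Hankel products of this kind were
studied in \cite{MYZZ}. For symbols of exponential type we can treat arbitrary finite sums. The proof
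applies the Liouville argument of Cho, Park, and Zhu \cite{CPZ} to Wronskians. Recall the Weyl unitaries
$U_ah(z)=e^{z\cdot\overline a-|a|^2/2}h(z-a)$.

\begin{thm}\label{bdd}
Let $f_j$ and $g_j$, $1\le j\le r$, be entire functions of exponential type on $\cn$, and let
$T=\sum[g_j(\p),f_j]$. Then $T$ is bounded on $\F$ if and only if it is a finite linear combination of
Weyl unitaries. It is compact if and only if it is zero.
\end{thm}

\begin{proof}
Put $S(z,u)=\sum f_j(z)g_j(u)$ and $D=\p_z\cdot\p_u$. As in \eqref{X}, $Te_u=X(\cdot,u)e_u$ with
$X=(e^D-1)S$. Suppose that $T$ is bounded. Then so is its Berezin transform $X(z,\overline z)$. Cauchy's
estimates and Bernstein's inequality give a constant $C$ such that
$$|D^kS(z,u)|\le C^{k+1}e^{C(|z|+|u|)},\qquad|D^kX(z,\overline z)|\le C^{k+1}.$$
Let $Q(s)$ be the product of the factors $s-2\pi il$ over the integers $l$ with $2\pi|l|\le C$. The Taylor
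series of $Q(s)/(e^s-1)$ has radius of convergence greater than $C$. Substituting $D$ and applying the
series to $X$, we see that $Q(D)S$ is bounded on the set $u=\overline z$. By Bernstein's inequality, so
are all its derivatives.

Since $Q$ is a polynomial, $Q(D)S=\sum_{i=1}^ka_i(z)b_i(u)$, where the $a_i$ are linearly independent and
so are the $b_i$. For $k$-tuples $\mu$ and $\nu$ of multi-indices put $A_\mu=\det(\p^{\mu_j}a_i)$ and
$B_\nu=\det(\p^{\nu_j}b_i)$. The product $A_\mu(z)B_\nu(u)$ is a determinant whose entries are derivatives
of $Q(D)S$. So the entire function $A_\mu(z)\overline{B_\nu(\overline z)}$ is bounded, and hence constant.
Choose $\mu^0$ and $\nu^0$ with $A_{\mu^0}(0)B_{\nu^0}(0)\ne0$. Then every quotient $A_\mu/A_{\mu^0}$ is
constant. By Cramer's rule the derivatives of the $a_i$ span a finite-dimensional space, so the $a_i$ are
exponential polynomials. The same is true of the $b_i$.

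The function $(e^s-1)/Q(s)$ is entire, so $X$ is an exponential polynomial as well. Being bounded on
$u=\overline z$, it is a finite sum
$$X(z,u)=\sum_ac_ae^{z\cdot\overline a-a\cdot u}.$$
This says that $T=\sum c_ae^{|a|^2/2}U_a$. If $T$ is compact, the trigonometric polynomial
$X(z,\overline z)$ tends to zero at infinity, and so it vanishes. The converse statements are obvious.
\end{proof}

We do not know whether Theorem~\ref{bdd} holds for all symbols in $\A$. It is also natural to ask whether
the Main Theorem survives for symbols of growth $e^{c|z|^2}$ with a fixed $c<1/2$. Our proof does not
reach this case, because it requires the whole algebra $\B$ to act on the symbols.

\end{document}
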